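# An elementary construction of a locally hyperbolic 3-manifold that is not hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the thrice-punctured sphere, $P\subset S$ its compact core, and $K\subset S^1$ a Cantor set. We show that $(S\times S^1)\setminus(P\times K)$ is locally hyperbolic, has no divisible elements in its fundamental group, and is not homotopy equivalent to a hyperbolic 3-manifold. This reproves two theorems of Cremaschi without using hyperbolization, tameness or simplicial hyperbolic surfaces.

## 1. Introduction

Call a 3-manifold *hyperbolic* if it is homeomorphic to $\mathbb H^3/\Gamma$ for a discrete torsion-free group $\Gamma$ of isometries. Call it *locally hyperbolic* if every connected cover with finitely generated fundamental group is hyperbolic. An element $g\neq1$ of a group is *divisible* if $g=f^n$ for infinitely many pairs $(f,n)$ with $n\ge1$.

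Agol asked whether a locally hyperbolic 3-manifold with no divisible elements in its fundamental group can fail to be hyperbolic.

**Previous results.** Cremaschi [3] showed that it can. His proof uses:

- Thurston's hyperbolization theorem;
- Simon's conjecture on covers of compact 3-manifolds, deduced from tameness and geometrization;
- Waldhausen's cobordism theorem and Shalen's theorem on divisible elements;
- area estimates for simplicial hyperbolic surfaces, with separate loxodromic and parabolic cases.

In [4] he gave a second example, which is not even homotopy equivalent to a hyperbolic 3-manifold. That proof also uses Johannson's theory of homotopy equivalences and least-area surfaces. In [5] he characterized the hyperbolic manifolds in a large class containing both examples. There too, local hyperbolicity rests on tameness, and the obstruction rests on the arguments of [3]. These are the only proofs I know.

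**The new example.** Give the thrice-punctured sphere $S$ its complete hyperbolic metric of finite area. Let $U\subset S$ be the union of small open horocyclic neighbourhoods of the three cusps, so that $P=S\setminus U$ is a compact pair of pants. Let $K\subset S^1$ be a Cantor set.

> **Theorem.** The open 3-manifold
> $$M=(S\times S^1)\setminus(P\times K)$$
> is orientable and aspherical, and has the following properties.
>
> **(a)** $M$ is locally hyperbolic.
>
> **(b)** $\pi_1M$ has no divisible element, and hence no nontrivial divisible subgroup.
>
> **(c)** $\pi_1M$ is not isomorphic to a discrete subgroup of $\operatorname{Isom}(\mathbb H^3)$. In particular, $M$ admits no complete hyperbolic metric and is not homotopy equivalent to a hyperbolic 3-manifold.

This contains the main theorems of both [3] and [4]. What is new is the example and its proof, which uses none of the tools listed above. The hyperbolic metrics are written down explicitly, the covers are identified by a normal exponential map, and the obstruction is a trace computation.

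From Cremaschi I take the idea of attaching infinitely many surfaces along one curve, inside a cover of a compact manifold. The gluing in §2 is a simple Klein–Maskit combination, verified here directly. The metric in §3 is the standard one on a flip graph manifold, as in Gromov [6]. The trace computation in §4 is the one behind the rigidity of thrice-punctured spheres; see Adams [1].

**Notation.** Let $J_1,J_2,\dots$ be the components of $S^1\setminus K$. They are open arcs with disjoint closures. For $1\le k\le\infty$ put
$$V_k=\bigcup_{n\le k}J_n,\qquad M_k=(U\times S^1)\cup(P\times V_k).$$
Each $M_k$ is open in $S\times S^1$, hence orientable, and $M_\infty=M$. We use the upper half-space model $\mathbb H^3=\{(x+iy,h):h>0\}$.

## 2. The finite stages are hyperbolic

**Lemma 1.** *If $k<\infty$, then $M_k$ is hyperbolic.*

*Proof.* Write $S=\mathbb H^2/\Gamma$, where $\Gamma<\mathrm{PSL}_2(\mathbb R)$ and $\mathbb H^2=\{y=0\}\subset\mathbb H^3$. A point of $\mathbb H^3$ is determined by its orthogonal projection $p$ to $\mathbb H^2$ and the hyperbolic tangent $u$ of its signed distance from $\mathbb H^2$. Explicitly,
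$$p=\bigl(x,\sqrt{y^2+h^2}\bigr),\qquad u=\frac{y}{\sqrt{y^2+h^2}}.$$
These coordinates identify $\mathbb H^3/\Gamma$ with $S\times(-1,1)$.

On this quotient put $v=e^{d(p,P)}u$, and let $X$ be the closed subset $\{|v|\le1\}$. The factor $e^{d(p,P)}$ equals $1$ on $P$ and exceeds $1$ on $U$. So in the coordinates $(p,v)$,
$$X=(U\times[-1,1])\cup(P\times(-1,1)).$$
The boundary $U\times\{\pm1\}$ is totally geodesic. To see this, conjugate $\Gamma$ so that a given component of $U$ lifts to the horodisc $\{h>1\}\subset\mathbb H^2$. Over that horodisc $e^{d(p,P)}=\sqrt{y^2+h^2}$, so $v=y$, and the boundary lifts to the vertical planes $y=\pm1$.

Arrange $k$ copies of $X$ in a cycle and, for $p\in U$, glue $(p,1)$ in each copy to $(p,-1)$ in the next. The gluing maps are isometries, being restrictions of the reflection $u\mapsto-u$. We obtain a manifold $N$ without boundary and of constant curvature $-1$. It is complete, because the formula $(p,u)\mapsto(p,|u|)$ on each copy defines a proper 1-Lipschitz map from $N$ to the complete manifold $\mathbb H^3/\Gamma$.

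Finally, consider the projection $M_k\to S^1$. The part of $M_k$ over each of $\overline J_1,\dots,\overline J_k$ is a copy of $X$. The part over each of the $k$ intervening closed arcs is $U\times[0,1]$. Absorbing these products into collars of $\partial X$ gives $M_k\cong N$. ∎

## 3. Covers: proof of (a) and (b)

We use the following standard consequence of nonpositive curvature.

**Lemma 2.** *Let $W$ be a complete connected Riemannian manifold of nonpositive curvature. Let $Y\subset W$ be a connected codimension-zero submanifold, closed as a subset, with totally geodesic boundary. Then $\pi_1Y$ injects into $\pi_1W$, and the corresponding cover of $W$ is homeomorphic to $\operatorname{int}Y$.*

*Proof.* Let $\widetilde Y$ be a component of the preimage of $Y$ in the universal cover $\widetilde W$. It is closed, connected and locally convex, hence convex [2, II.4.14]. In particular it is simply connected, so $\pi_1Y$ injects, with image the stabilizer of $\widetilde Y$.

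Every point of $\widetilde W$ has a unique nearest point in the convex set $\widetilde Y$, which varies continuously [2, II.2.4]. The points whose nearest point is a given $q\in\partial\widetilde Y$ form the outward normal ray at $q$. Thus the normal exponential map is a $\pi_1Y$-equivariant homeomorphism
$$\partial\widetilde Y\times[0,\infty)\longrightarrow\widetilde W\setminus\operatorname{int}\widetilde Y.$$
So $\widetilde W/\pi_1Y$ is $Y$ with a collar $\partial Y\times[0,\infty)$ attached, and this is homeomorphic to $\operatorname{int}Y$. ∎

**A closed manifold.** Give $P$ a new metric, of nonpositive curvature and a flat product near the boundary. For example, in each cusp metric $dr^2+e^{-2r}d\theta^2$ of $S$, replace $e^{-r}$ by a smooth positive convex function that agrees with it initially and is eventually constant, and then truncate. Put
$$Z=\partial(P\times P)=(\partial P\times P)\cup(P\times\partial P).$$
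The product metrics on the two parts are flat products near their common boundary $\partial P\times\partial P$. They therefore define a smooth metric of nonpositive curvature on the closed 3-manifold $Z$. Its universal cover $\widetilde Z$ is contractible by the Cartan–Hadamard theorem.

**An annular cover of $P$.** Let $B\to P$ be the cover corresponding to one boundary circle. It has the familiar description
$$B\cong([0,1]\times S^1)\setminus(\{0\}\times K).$$
To check this topological statement, use a hyperbolic metric on $P$ with geodesic boundary, and lift the chosen circle to the imaginary axis. The universal cover of $P$ is the convex hull of a Cantor limit set. It has the form $\{re^{i\theta}:\varphi(r)\le\theta\le\pi/2,\ \theta>0\}$, where $\varphi:(0,\infty)\to[0,\pi/2)$ is continuous and vanishes exactly at the limit points. Rescale $\theta$ and divide by the stabilizer of the axis. This gives the description for some Cantor set, and any two Cantor sets in $S^1$ differ by a homeomorphism of $S^1$.

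Thus $\partial B$ consists of one circle and the lines $L_n=\{0\}\times J_n$.

**Each $M_k$ covers $Z$.** The covering $P\times B\to P\times P$ restricts to a covering
$$W=\partial(P\times B)=(\partial P\times B)\cup(P\times\partial B)\longrightarrow Z.$$
Give $W$ the lifted metric, which is complete and nonpositively curved. The totally geodesic surface $\partial P\times\partial B$ cuts $W$ into the following pieces:

- three *hubs* $\gamma\times B$, one for each boundary circle $\gamma$ of $P$;
- the *pages* $P\times L_n$, for $n\ge1$;
- the product of $P$ with the circle component of $\partial B$.

For $1\le k\le\infty$, let $Y_k$ be the union of the three hubs and the pages with $n\le k$. It satisfies the hypotheses of Lemma 2, and
$$\operatorname{int}Y_k=(\partial P\times(0,1)\times S^1)\cup(P\times\{0\}\times V_k).$$
This is $M_k$, once we identify $S=U\cup P$ with $(\partial P\times(0,1))\cup(P\times\{0\})$.

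Fix a base point in the interior of a hub, and put $G_k=\pi_1Y_k$ and $G=G_\infty$. Lemma 2 gives $G_k\le\pi_1W\le\pi_1Z$ and
$$\widetilde Z/G_k\cong M_k\qquad(1\le k\le\infty).\tag{1}$$
In particular $M\cong\widetilde Z/G$ is aspherical, with fundamental group $G$.

**Proof of (a).** A loop in $Y_\infty$ meets only finitely many pages. So each finitely generated subgroup $\Delta\le G$ lies in some $G_k$ with $k<\infty$. The cover $\widetilde Z/\Delta$ of $M$ then covers $\widetilde Z/G_k$, which is hyperbolic by (1) and Lemma 1. Hence $\widetilde Z/\Delta$ is hyperbolic. ∎

**Proof of (b).** Since $Z$ is closed and nonpositively curved, each $f\ne1$ in $\pi_1Z$ translates a geodesic of $\widetilde Z$. Its translation length satisfies $\ell(f^n)=n\,\ell(f)$ and $\ell(f)\ge\varepsilon$, where $\varepsilon>0$ is the length of a shortest closed geodesic of $Z$. So if $f^n=g\neq1$, then $n\le\ell(g)/\varepsilon$.

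Moreover, $g$ has at most one $n$-th root in $G$ for each $n$. Indeed, two such roots lie in some $G_k$ with $k<\infty$, which is isomorphic to a torsion-free discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$. There the centralizer of $g$ is torsion-free abelian, so the two roots are equal. ∎

## 4. The obstruction: proof of (c)

We find infinitely many distinct double cosets in $G$, and show that discreteness would allow only finitely many.

The fundamental group of each hub is $\mathbb Z^2$. It injects into $G$, since it injects even into $\pi_1(P\times B)$. Let $(p_0,q_0)\in\gamma\times B$ be the base point, and put $\Lambda=\pi_1(\gamma\times B)\le G$.

Choose free generators $a,b$ of $\pi_1(P,p_0)$ such that $a$ is the loop $\gamma$, while $b$ and $ab$ are freely homotopic to the other two boundary circles. For each $n$, choose a path in $\{p_0\}\times B$ from the base point to a point $(p_0,q_n)$ with $q_n\in L_n$. This path and the surface $P\times\{q_n\}$ define a homomorphism $\pi_1(P,p_0)\to G$. It is injective, since projection to the first factor gives a left inverse.

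The image of $a$ is the class of $\gamma\times\{q_0\}$, which lies in $\Lambda$ and is independent of $n$. We still call it $a$, and we call $b_n$ the image of $b$. Then $b_n\notin\Lambda$, because $b_n$ does not commute with $a$. Also $b_n$ and $ab_n$ are freely homotopic in $Y_\infty$ into the other two hubs, so
$$\text{each of $b_n$ and $ab_n$ lies in a subgroup of $G$ isomorphic to $\mathbb Z^2$.}\tag{2}$$

**Step 1. The double cosets $\Lambda b_n\Lambda$ are pairwise distinct.**

Lift the decomposition of $W$ into pieces to $\widetilde Z$. Its dual graph is a tree, because $\widetilde Z$ is simply connected, and $G$ acts on this tree. The group $\Lambda$ is the stabilizer of a vertex $o$ lying over the base hub. The element $b_n$ fixes a neighbour $w_n$ of $o$ lying over the $n$-th page. Since $b_no\neq o$, the vertex $w_n$ is the midpoint of $[o,b_no]$.

Suppose $b_m=\lambda b_n\mu$ with $\lambda,\mu\in\Lambda$. Then $\lambda$ maps $[o,b_no]$ to $[o,b_mo]$, so $\lambda w_n=w_m$. Hence $w_n$ and $w_m$ lie over the same page, and $m=n$.

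**Step 2. If $G$ is a discrete subgroup of $\operatorname{Isom}(\mathbb H^3)$, there are only finitely many double cosets $\Lambda b_n\Lambda$.**

Recall that every discrete subgroup of $\operatorname{Isom}(\mathbb H^3)$ isomorphic to $\mathbb Z^2$ is conjugate to a lattice of translations of $\mathbb C$. So we may assume that $\Lambda$ is such a lattice and that $a$ is $z\mapsto z+1$. By (2), the elements $b_n$ and $ab_n$ lie in $\mathrm{PSL}_2(\mathbb C)$ and have traces $\pm2$. Choose representatives in $\mathrm{SL}_2(\mathbb C)$,
$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b_n=\begin{pmatrix}\alpha&\beta\\c&\delta\end{pmatrix}.$$
Then
$$c=\operatorname{tr}(ab_n)-\operatorname{tr}(b_n)\in\{0,4,-4\}.$$

Let $H$ be the horosphere $\{h=1/4\}$. If $c=0$, then $b_n$ is a translation and preserves $H$. If $c=\pm4$, then $b_n$ sends $(-\delta/c,\,1/4)$ to $(\alpha/c,\,1/4)$. In either case $b_nH\cap H\neq\varnothing$.

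Since $\Lambda$ is a lattice, $H=\Lambda C$ for some compact set $C$. So each double coset $\Lambda b_n\Lambda$ contains an element $g$ with $gC\cap C\ne\varnothing$. A discrete group contains only finitely many such elements. This proves Step 2.

Steps 1 and 2 show that $G$ is not isomorphic to a discrete subgroup of $\operatorname{Isom}(\mathbb H^3)$. This proves (c) and completes the proof of the theorem. ∎
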